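# Non-convergence at shocks of entropy stable Godunov–Powell schemes for the ideal MHD equations: A defect law and the role of divergence cleaning

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work addresses whether entropy stable schemes that contain the non-conservative Godunov–Powell term approximate weak solutions of the ideal magnetohydrodynamics (MHD) equations. Computations of Tóth indicated in 2000 that the term can spoil the jump conditions. To our knowledge no proof has been given, with or without divergence cleaning. We answer the question in the negative for finite volume schemes with Roe-type dissipation. The first contribution is a defect law for flows along the grid diagonal: the mass-weighted error of the magnetic field is proportional to the entropy produced by the scheme, with a factor that does not depend on the mesh. Consequently, numerical solutions that remain in a fixed neighborhood of a suitable constant state cannot converge to a solution with shocks. The law also gives a counterexample to the Lax–Wendroff theorem that needs no a priori bound. Both statements remain true under hyperbolic divergence cleaning with damping at the grid scale. The second contribution is a remedy. Entropy stable parabolic cleaning with a mesh-independent coefficient restores the Lax–Wendroff theorem for general two-dimensional flows.

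## 1. Introduction

Shock waves are present in most applications of the ideal MHD equations, from planetary bow shocks to the interstellar medium. Confidence in shock capturing methods rests on the theorem of Lax and Wendroff [13]: if the solutions of a consistent, conservative scheme converge boundedly, then the limit is a weak solution. If the scheme is also entropy stable, then the limit obeys the second law of thermodynamics.

For MHD, conservation and entropy stability compete because of the constraint

$$\nabla\cdot B=0. \tag{1.1}$$

Godunov [10] showed that the equations become symmetric after a multiple of $\nabla\cdot B$ is added, and Powell et al. [18] based the eight-wave scheme on this form. The same term underlies the entropy stable methods of Barth [2], Chandrashekar and Klingenberg [6], and Liu, Shu and Zhang [15]. Derigs et al. [9] made the generalized Lagrange multiplier (GLM) cleaning of Dedner et al. [8] compatible with the entropy. Bohm et al. [3] extended the analysis to resistive MHD. Their key step is to write the dissipative fluxes as a symmetric, positive semi-definite matrix acting on gradients of the entropy variables, and then to repeat the continuous entropy analysis term by term for the discretization.

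The added term is not conservative, so the Lax–Wendroff theorem does not apply to these methods. Tóth [21] computed an oblique shock tube with the eight-wave scheme and found an error in the normal magnetic field that did not decrease under refinement. For scalar laws, Hou and LeFloch [11] showed that limits of non-conservative schemes satisfy an equation with a measure source. For systems, the dependence of the limit on the numerical viscosity has been studied through modified equations and experiments [1,5]. Recent theory for entropy stable methods provides error estimates for smooth solutions of conservation laws [7,19], fully discrete entropy inequalities for MHD [4], and a globally divergence-free method that avoids the term [14]. None of these results decides whether the schemes that contain the term converge to the correct MHD shocks, or whether cleaning repairs them.

The goal of this work is to decide both questions for finite volume schemes with matrix dissipation. We use the structure from [3] for a different purpose. Because the dissipation is a symmetric positive quadratic form in the entropy variables, the entropy production can be divided among the wave families. We show that near a constant state almost all of it occurs in the two acoustic families. We then apply the same discrete contraction to the product of the density and the normal magnetic field. This product is conserved by the exact flow, but the scheme changes it through a second quadratic form, which has a sign on acoustic waves.

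The scope of the negative result is as follows. It concerns first order, semi-discrete schemes, either without cleaning or with GLM damping proportional to the inverse mesh size, as in Mignone and Tzeferacos [17]. Like the Lax–Wendroff theorem, the statement about shocks assumes a uniform bound on the numerical solution, and here the bound must be small. It is, however, independent of the shock strength. We make no claim for high-order methods, for scalar dissipation, or for weaker damping.

The paper is organized as follows. Sec. 2 contains the continuous analysis, and Sec. 3 introduces the schemes. Our first main result, the defect law, is proved in Sec. 4. In Sec. 5 we evaluate it for Roe-type fluxes and deduce non-convergence. The second main result, in Sec. 6, is the Lax–Wendroff theorem for parabolic cleaning. Conclusions are drawn in the final section.

## 2. Continuous entropy analysis

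We first recall the equations and their symmetric structure. Then we derive the balance laws that the discrete analysis will mimic.

### 2.1. Ideal GLM-MHD equations

We work on the torus $\mathbb T^2=(\mathbb R/\mathbb Z)^2$ with $v,B\in\mathbb R^2$. The state is $u=(\rho,\rho v,E,B,\psi)$, and

$$p=(\gamma-1)\left(E-\tfrac12\rho|v|^2-\tfrac12|B|^2-\tfrac12\psi^2\right),\qquad \gamma>1.$$

The advective system of [3], with the Godunov–Powell choice of the non-conservative term, reads

$$u_t+\sum_{l=1}^2\partial_l f_l(u)+\Phi(u)\,\nabla\cdot B=-\alpha\,(0,0,0,0,\psi), \tag{2.1}$$

where

$$f_l=\begin{pmatrix}\rho v_l\\ \rho v_lv+(p+\frac12|B|^2)e_l-B_lB\\ v_l\big(\frac12\rho|v|^2+\frac{\gamma p}{\gamma-1}+|B|^2\big)-B_l(v\cdot B)+c_\psi\psi B_l\\ v_lB-B_lv+c_\psi\psi e_l\\ c_\psi B_l\end{pmatrix},\qquad \Phi=\begin{pmatrix}0\\B\\v\cdot B\\v\\0\end{pmatrix}.$$

Here $c_\psi$ is the cleaning speed. The case $c_\psi=0$ means that there is no cleaning. Then $\psi$, its equation, and every term below that contains $\psi$ are omitted. A *weak solution* is a bounded function, with $\rho$ and $p$ bounded away from zero and $\psi=0$, that satisfies $u_t+\sum_l\partial_lf_l(u)=0$ and (1.1) in the sense of distributions.

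We set $s=\ln(p\rho^{-\gamma})$ and $T=p/\rho$, and define the entropy and the entropy variables by

$$S=-\frac{\rho s}{\gamma-1},\qquad w=\frac{\partial S}{\partial u}.$$

The last three components of $w$ are $-1/T$, $B/T$ and $\psi/T$. Moreover, $\theta:=w\cdot\Phi=v\cdot B/T$. For $\alpha=0$, and without use of (1.1), smooth solutions of (2.1) satisfy

$$\begin{aligned}&\rho_t+\nabla\cdot(\rho v)=0,\qquad s_t+v\cdot\nabla s=0,\qquad \psi_t+c_\psi\nabla\cdot B=0,\\ &\rho(v_t+v\cdot\nabla v)+\nabla\big(p+\tfrac12|B|^2\big)-B\cdot\nabla B=0,\\ &B_t+v\cdot\nabla B+B\,\nabla\cdot v-B\cdot\nabla v+c_\psi\nabla\psi=0.\end{aligned} \tag{2.2}$$

Let $n=(1,1)/\sqrt2$. We fix a base state $u_0$ with density $\rho_0$, pressure $p_0$, velocity $v_0n$, field $bn$ and $\psi=0$. Its sound speed is $c_0=(\gamma p_0/\rho_0)^{1/2}$. Perturbations $u'$ of $u_0$ are measured in the scalar product $(\cdot,\cdot)$ given by the entropy Hessian,

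$$|u'|^2=T_0\,u'^{\,T}S''(u_0)u'=\frac{p'^2}{\gamma p_0}+\rho_0|v'|^2+\frac{p_0\,s'^2}{\gamma(\gamma-1)}+|B'|^2+\psi'^2. \tag{2.3}$$

By (2.2), the Jacobians $A_l=df_l+\Phi\,dB_l$ at $u_0$ are symmetric in this scalar product.

### 2.2. Parallel flows and their balance laws

Let $J$ be the map that exchanges the two components of both $v$ and $B$. We call a state *parallel* if $Ju=u$. Its velocity is a multiple of $n$, whose coefficient we again denote by $v$, and its field is $B=\beta n$. Thus, a parallel state is described by $U=(\rho,\rho v,E,\beta,\psi)$.

A *parallel flow* has parallel values and depends only on $t$ and $x=n\cdot(x_1,x_2)$. Its flux is $f=(f_1+f_2)/\sqrt2$. For such flows, (2.2) splits into the Euler equations for $(\rho,v,s)$ and

$$\beta_t+v\beta_x+c_\psi\psi_x=0,\qquad \psi_t+c_\psi\beta_x=0. \tag{2.4}$$

The parallel weak solutions with $\beta=b$ at $t=0$ are exactly the weak solutions of the Euler equations, supplemented by $\beta\equiv b$.

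We use the following orthonormal basis of parallel perturbations. All primitive components $(p',v',s',\beta',\psi')$ that are not listed vanish.

- The acoustic vectors $r_\pm$ have $p'=(\gamma p_0/2)^{1/2}$ and $v'=\pm(2\rho_0)^{-1/2}$.
- The entropy vector $r_s$ has $s'=(\gamma(\gamma-1)/p_0)^{1/2}$.
- The vectors $r_\beta$ and $r_\psi$ have $\beta'=1$ and $\psi'=1$, respectively.

Both acoustic vectors have the density component $\varrho=(\rho_0/2)^{1/2}/c_0$. The matrix $A=(A_1+A_2)/\sqrt2$ acts by

$$Ar_\pm=(v_0\pm c_0)r_\pm,\quad Ar_s=v_0r_s,\quad Ar_\beta=v_0r_\beta+c_\psi r_\psi,\quad Ar_\psi=c_\psi r_\beta. \tag{2.5}$$

To a function $\Theta(U)$ we associate the one-form $\omega_\Theta=d\Theta\,(df+\Phi\,d\beta)$. It is characterized by $\Theta_t+\omega_\Theta(U_x)=0$ for smooth parallel flows with $\alpha=0$. We write $E_g=\frac12\rho v^2+p/(\gamma-1)$ for the gas energy and set

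$$\Theta_B=\frac{\rho}{2\rho_0}\big((\beta-b)^2+\psi^2\big).$$

**Lemma 1 (Balance laws for parallel flows).** *The form $\omega_\Theta$ is exact for $\Theta=\rho$, $\rho v$, $E_g$ and $\rho g(s)$, where $g$ is any smooth function. Up to exact forms,*

$$\omega_{\rho(\beta-b)}=-c_\psi\psi\,d\rho,\qquad \rho_0\,\omega_{\Theta_B}=-c_\psi(\beta-b)\psi\,d\rho+\tfrac12\psi^2\,d(\rho v).$$

*Proof.* The first four functions are conserved densities of the Euler equations. The continuity equation and (2.4) give

$$\omega_{\rho(\beta-b)}=d\big(\rho v(\beta-b)\big)+c_\psi\rho\,d\psi,$$

$$\rho_0\,\omega_{\Theta_B}=d\big(\tfrac12\rho v(\beta-b)^2\big)+c_\psi\rho\,d\big((\beta-b)\psi\big)+\tfrac12\psi^2\,d(\rho v).$$

It remains to use $\rho\,dg=d(\rho g)-g\,d\rho$ in the terms with $c_\psi$. ∎

In summary, every function in Lemma 1 is conserved up to terms that contain a factor $\psi$. These terms will be controlled by the damping.

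## 3. Entropy stable finite volume approximation

### 3.1. The scheme and its dissipation matrices

We divide $\mathbb T^2$ into squares of side $h$, indexed by $j=(j_1,j_2)$, and identify grid functions with piecewise constant functions. Jumps and averages across an interface are denoted by $[\![\cdot]\!]$ and $\{\!\{\cdot\}\!\}$. The scheme is

$$\frac{du_j}{dt}+\frac1h\sum_l\big(F_l(u_j,u_{j+e_l})-F_l(u_{j-e_l},u_j)\big)+\Phi(u_j)\chi_j=-\frac{\alpha_0}{h}(0,0,0,0,\psi_j), \tag{3.1}$$

where $\chi=\nabla_h\cdot B$ and $\nabla_h$ is the central difference gradient. This discretization of the non-conservative term is the finite volume form of the interface coupling in [3,15]. We assume either $c_\psi=0$, or $c_\psi>0$ and $\alpha_0>0$ with both constants independent of $h$.

The flux is entropy stable if

$$[\![w]\!]\cdot F_l\le[\![\Psi_l]\!]-\{\!\{B_l\}\!\}[\![\theta]\!],\qquad \Psi_l=w\cdot f_l-v_lS+\theta B_l. \tag{3.2}$$

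The usual construction [3,6,9] is

$$F_l=F_l^{\rm EC}-\tfrac12K_l[\![w]\!]. \tag{3.3}$$

Here $F_l^{\rm EC}$ is a smooth, symmetric, consistent flux that satisfies (3.2) with equality, and the matrix $K_l$ is symmetric and positive semi-definite. For the defect law we only need the following properties near $u_0$.

- **(A1)** The flux $F_l$ is Lipschitz continuous, and there is a constant matrix $Q_l$ such that
$$F_l(u_L,u_R)=\{\!\{f_l\}\!\}-\tfrac12Q_l[\![u]\!]+O\big((|u_L-u_0|+|u_R-u_0|)\,|[\![u]\!]|\big).$$
- **(A2)** The matrix $Q_l$ is symmetric and positive definite in the scalar product (2.3).
- **(A3)** The coordinate directions are treated alike: $F_2(Ju_L,Ju_R)=JF_1(u_L,u_R)$.

A flux (3.3) with Lipschitz continuous $K_l$ satisfies (A1) with $Q_l=K_l(u_0,u_0)S''(u_0)$. Hence, (A2) says that the dissipation matrix in entropy variables is symmetric and positive definite at $u_0$.

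### 3.2. Reduction to the diagonal

A *parallel numerical solution* has parallel values $U_i$ that depend only on $i=j_1+j_2$ modulo $1/h$. We expand $U_i-u_0$ in the basis of Sec. 2.2 and call the coordinate vector

$$\varphi_i=(\varphi^+_i,\varphi^-_i,\varphi^s_i,\varphi^\beta_i,\varphi^\psi_i).$$

In particular, $\varphi^\beta=\beta-b$ and $\varphi^\psi=\psi$. We introduce the differences

$$y_i=\varphi_{i+1}-\varphi_i,\qquad \bar y_i=\tfrac12(y_i+y_{i-1}),\qquad z_i=y_i-y_{i-1},$$

and the notation $\langle g\rangle=h\sum_ig_i$, $\langle g,g'\rangle=\langle g\cdot g'\rangle$ and $\|g\|^2=\langle g,g\rangle$. The average $\langle g\rangle$ equals the integral of $g$ over $\mathbb T^2$.

Let $Q$ be the restriction of $(Q_1+Q_2)/\sqrt2$ to parallel states. Since $Q_2=JQ_1J$, this restriction is well defined. It is symmetric and positive definite, with entries $Q_{km}=\sqrt2\,(r_k,Q_1r_m)$.

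**Lemma 2 (Lattice form of the scheme).** *Parallel initial values give a parallel numerical solution. With $\tau=\sqrt2\,t/h$, $\hat\alpha=\alpha_0/\sqrt2$ and $F=(F_1+F_2)/\sqrt2$, it satisfies*

$$\frac{dU_i}{d\tau}+F(U_i,U_{i+1})-F(U_{i-1},U_i)+\tfrac12\Phi(U_i)(\beta_{i+1}-\beta_{i-1})=-\hat\alpha\psi_ir_\psi. \tag{3.4}$$

*If $|\varphi_i|\le\delta$ for all $i$ and $\delta$ is small, then*

$$\frac{d\varphi}{d\tau}+A\bar y-\tfrac12Qz+\hat\alpha\psi r_\psi=N,\qquad \|N\|\le C\delta\|y\|. \tag{3.5}$$

*Proof.* By (A3), $F_1+F_2$ maps pairs of parallel states to parallel vectors, and $\Phi$ is parallel on parallel states. Thus, the ansatz turns (3.1) into the closed system (3.4). Uniqueness for ordinary differential equations gives the first claim. Equation (3.5) follows from (A1) and Taylor expansion of $f$ and $\Phi$ at $u_0$. ∎

The two numbers that govern the error are

$$\kappa_\pm=\varrho\,\frac{Q_{\beta\pm}}{Q_{\pm\pm}}. \tag{3.6}$$

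They measure the flux of normal magnetic field that the numerical dissipation attaches to an acoustic wave.

## 4. Defect law for the numerical solution

Throughout this section (A1)–(A3) hold. We consider a parallel numerical solution such that

$$\beta=b\ \text{ and }\ \psi=0\ \text{ at time zero},\qquad |\varphi_i|\le\delta\ \text{ on }[0,\tau]\ \text{ for all }i. \tag{4.1}$$

Here $\delta\le\delta_0$, and $\delta_0>0$ is small. The constant $\delta_0$ and all constants in $\lesssim$ and $O(\cdot)$ depend on the scheme and on $u_0$, but not on $h$, $\delta$ or $\tau$. We write $a\simeq a'$ if $a\lesssim a'\lesssim a$. Integrals without limits are taken in lattice time over $[0,\tau]$.

The dissipation, the entropy production and the defect are

$$D=\int\big(\|y\|^2+\|\psi\|^2\big),\qquad P_h=T_0\big(\langle S\rangle(0)-\langle S\rangle(\tau)\big),\qquad X_h=\langle\rho(\beta-b)\rangle(\tau).$$

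We first transfer Lemma 1 to the scheme in Sec. 4.1. In Sec. 4.2 we determine which waves carry the dissipation, and in Sec. 4.3 we compare $X_h$ with $P_h$.

### 4.1. Discrete balance laws

**Lemma 3 (Contraction of the scheme).** *Let $\Theta$ be smooth near $u_0$, and let $\Theta''$ be its Hessian at $u_0$ in the coordinates $\varphi$. Suppose that $\omega_\Theta$ differs from an exact form by a form whose coefficients are at most $\mu|\psi|$ on $|\varphi|\le\delta$. Then*

$$\frac{d}{d\tau}\langle\Theta\rangle=-\tfrac12\langle y,\Theta''Qy\rangle-\hat\alpha\langle\psi\,\partial_\psi\Theta\rangle+O\big(\delta\|y\|^2+\mu\|\psi\|\|y\|\big),$$

*where $\partial_\psi$ is taken with the other conserved variables fixed.*

*Proof.* We contract (3.4) with $d\Theta(U_i)$ and sum by parts. The interface between $i$ and $i+1$ contributes

$$-\{\!\{d\Theta\}\!\}[\![f]\!]-\{\!\{d\Theta\,\Phi\}\!\}[\![\beta]\!]+[\![d\Theta]\!]\big(F-\{\!\{f\}\!\}\big).$$

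By the error bound for the trapezoidal rule, the first two terms equal $-\int\omega_\Theta+O(|y_i|^3)$. The integral runs along the segment from $U_i$ to $U_{i+1}$. Its exact part cancels in the periodic sum. The remaining part is $O(\mu(|\psi_i|+|\psi_{i+1}|)|y_i|)$.

By (A1), the third term equals $-\frac12y_i\cdot\Theta''Qy_i+O(\delta|y_i|^2)$. Since $|y_i|\le2\delta$, summation gives the claim. ∎

We also need an entropy that vanishes quadratically at $u_0$. The entropy $S$ is a function of $(\rho,\rho v,E_g)$. We choose an affine function $\ell$ of these three variables such that

$$\Theta_0=T_0S+\ell(\rho,\rho v,E_g)+\Theta_B$$

and its gradient vanish at $u_0$. By (2.3), $\Theta_0''=I$, so $\Theta_0\simeq|\varphi|^2$.

**Corollary 1 (Entropy estimates).** *We have*

$$P_h=\int\Big(\tfrac12\langle y,Qy\rangle+\hat\alpha\|\psi\|^2\Big)+O(\delta D)\simeq D, \tag{4.2}$$

$$\langle\Theta_0\rangle(0)-\langle\Theta_0\rangle(\tau)\simeq D,\qquad \|\varphi(\tau)\|^2+D\lesssim\|\varphi(0)\|^2. \tag{4.3}$$

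*Moreover, there is $c_1>0$ with the following property. If $\|\varphi(0)\|^2\le c_1\delta^2h$, then the solution exists for all times and satisfies $|\varphi_i|\le\delta$.*

*Proof.* Both $T_0S$ and $\Theta_0$ have Hessian $I$, and both have $\psi$-derivative $\psi(1+O(\delta))$. By Lemma 1, we can apply Lemma 3 to them with $\mu=0$ and $\mu\lesssim\delta$, respectively. Positivity of $Q$ then gives (4.2) and (4.3) for small $\delta_0$.

For the last claim, note that $h|\varphi_i|^2\le\|\varphi\|^2\lesssim\|\varphi(0)\|^2$ as long as $|\varphi|\le\delta$. For small $c_1$ this improves the bound to $\delta/2$, so it persists. ∎

### 4.2. Distribution of the dissipation among the waves

We collect the terms that will vanish with the mesh size in

$$\epsilon_h=\|\varphi(0)\|\big(\|y(0)\|+\|y(\tau)\|\big)+\|s(0)-s_0\|^2,$$

and we set $\mathcal E=\delta D+\epsilon_h$. The next lemma shows that the differences of an acoustic wave are almost orthogonal to those of every other wave. The functional in its proof is a lattice version of the compensating functionals of Shizuta and Kawashima [20].

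**Lemma 4 (Decorrelation of the wave families).** *For $k\in\{+,-\}$ and every $m\in\{+,-,s,\beta,\psi\}$ with $m\ne k$,*

$$\Big|\int\langle y^k,y^m\rangle\Big|\lesssim\mathcal E.$$

*Proof.* We first estimate the second differences. We pair (3.5) with $-z$. Since $A$ is symmetric,

$$\langle A\bar y,z\rangle=\tfrac h2\sum_i\big(y_i\cdot Ay_i-y_{i-1}\cdot Ay_{i-1}\big)=0.$$

Therefore,

$$\frac12\frac{d}{d\tau}\|y\|^2+\tfrac12\langle z,Qz\rangle+\hat\alpha\|y^\psi\|^2=-\langle N,z\rangle\le C\delta\|y\|\|z\|.$$

Young's inequality gives $\int\|z\|^2\lesssim\|y(0)\|^2+\delta^2D$. Together with (4.3), this yields

$$\int\|z\|\big(\|y\|+\|\psi\|\big)\lesssim\|y(0)\|\sqrt D+\delta D\lesssim\mathcal E. \tag{4.4}$$

For $m=\psi$, summation by parts gives $\langle y^k,y^\psi\rangle=-\langle z^k,\psi\rangle$, and (4.4) proves the claim.

Now let $m\ne\psi$. Set $\lambda_\pm=v_0\pm c_0$ and $\lambda_s=\lambda_\beta=v_0$. The central difference is skew-symmetric, so

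$$\frac{d}{d\tau}\langle\varphi^k,\bar y^m\rangle=\Big\langle\frac{d\varphi^k}{d\tau},\bar y^m\Big\rangle-\Big\langle\bar y^k,\frac{d\varphi^m}{d\tau}\Big\rangle.$$

We insert (3.5) and (2.5), and use $\bar y=y-z/2$, to obtain

$$\frac{d}{d\tau}\langle\varphi^k,\bar y^m\rangle=(\lambda_m-\lambda_k)\langle y^k,y^m\rangle+c_\psi\mathbf 1_{m=\beta}\langle y^k,y^\psi\rangle+O\big(\|z\|\|y\|+\delta\|y\|^2\big).$$

We integrate in time. By (4.3), the values of the functional at both end points are $O(\epsilon_h)$. The last two terms contribute $O(\mathcal E)$, by the case $m=\psi$ and by (4.4). Since $|\lambda_m-\lambda_k|\ge c_0$, the claim follows. ∎

Let $\Pi$ denote the projection onto the components $s$, $\beta$ and $\psi$.

**Lemma 5 (Dissipation in the non-acoustic fields).** *We have*

$$\int\big(\|\Pi y\|^2+\|\psi\|^2\big)\lesssim\mathcal E.$$

*Proof.* We apply Lemma 3 to the non-negative function

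$$\Theta=\frac{\rho}{2\rho_0}\,\frac{p_0(s-s_0)^2}{\gamma(\gamma-1)}+\Theta_B.$$

Its Hessian is $\Pi$, and Lemma 1 gives $\mu\lesssim\delta$. Since $\partial_\psi s=O(|\psi|)$, we have $\partial_\psi\Theta=\psi(1+O(\delta))$. Hence,

$$\int\Big(\tfrac12\langle\Pi y,Q\Pi y\rangle+\hat\alpha\|\psi\|^2\Big)\le\langle\Theta\rangle(0)-\tfrac12\int\langle\Pi y,Q(I-\Pi)y\rangle+C\delta D.$$

By (4.1), $\langle\Theta\rangle(0)\lesssim\|s(0)-s_0\|^2$. The integral on the right is a fixed linear combination of the integrals in Lemma 4. Positivity of $Q$ completes the proof. ∎

### 4.3. Comparison of the defect with the entropy production

We now have everything that is needed for the first main result.

**Theorem 1 (Defect law).** *Assume (A1)–(A3). There are $\delta_0,C>0$, depending only on the scheme and on $u_0$, with the following property. For every $h$ and every parallel numerical solution that satisfies (4.1) with $\delta\le\delta_0$, there is a number $\kappa$ between $\kappa_+$ and $\kappa_-$ such that*

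$$\big|X_h+\kappa P_h\big|\le C\sqrt\delta\,P_h+\frac{C}{\sqrt\delta}\,\epsilon_h. \tag{4.5}$$

*Proof.* We define the acoustic dissipation by

$$D_\pm=\tfrac12Q_{\pm\pm}\int\|y^\pm\|^2\ge0.$$

We expand the quadratic form in (4.2). The mixed terms with an acoustic factor are bounded by Lemma 4, and the non-acoustic terms by Lemma 5. Thus,

$$P_h=D_++D_-+O(\mathcal E). \tag{4.6}$$

Next, we apply Lemma 3 to $\Theta=\rho(\beta-b)$. This function vanishes at time zero and has $\partial_\psi\Theta=0$. Its Hessian is $d\rho\otimes d\beta+d\beta\otimes d\rho$, and Lemma 1 gives $\mu\lesssim1$. If a superscript $\rho$ denotes the density component of a vector, then

$$X_h=-\frac12\int\Big(\langle y^\rho,(Qy)^\beta\rangle+\langle y^\beta,(Qy)^\rho\rangle\Big)+O\Big(\delta D+\int\|\psi\|\|y\|\Big).$$

Here $y^\rho$ is the sum of $\varrho(y^++y^-)$ and a multiple of $y^s$. By Lemma 5 and the Cauchy–Schwarz inequality, every term that contains $\psi$ or a component of $\Pi y$ is $O(\sqrt{\mathcal ED})$. The remaining terms are

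$$-\frac\varrho2\int\big\langle y^++y^-,\;Q_{\beta+}y^++Q_{\beta-}y^-\big\rangle.$$

Lemma 4 bounds the mixed products, so (3.6) gives

$$X_h=-\kappa_+D_+-\kappa_-D_-+O\big(\mathcal E+\sqrt{\mathcal ED}\big). \tag{4.7}$$

We choose $\kappa$ between $\kappa_+$ and $\kappa_-$ such that $\kappa(D_++D_-)=\kappa_+D_++\kappa_-D_-$. Then (4.6) and (4.7) imply

$$|X_h+\kappa P_h|\lesssim\mathcal E+\sqrt{\mathcal ED}\lesssim\sqrt\delta\,D+\epsilon_h/\sqrt\delta.$$

Finally, $D\lesssim P_h$ by (4.2). ∎

**Remark 1.** The cleaning parameters affect the constants in (4.5), but enter $\kappa_\pm$ only through the matrix $Q$. For the fluxes in the next section, $\kappa_\pm$ does not depend on them at all.

## 5. Consequences for Roe-type fluxes

We first verify that the coefficients in the defect law do not vanish for the standard matrix dissipation. We then draw two conclusions: an error floor at shocks, and the failure of the Lax–Wendroff theorem.

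### 5.1. The defect coefficients

The entropy stable Roe-type flux is (3.3) with $K_l=|A_l|(S'')^{-1}$, evaluated at a smooth average of the two states. For this flux, and for the eight-wave Roe flux of [18], we have $Q_l=|A_l|$.

Set $a=b/\sqrt{2\rho_0}$. The fast and slow magnetosonic speeds along a grid axis, $c_f>c_s$, are determined by

$$c_f^2+c_s^2=c_0^2+2a^2,\qquad c_fc_s=c_0|a|.$$

**Lemma 6 (Sign of the defect).** *Let $b\ne0$ and $0<|v_0|<\sqrt2\,c_s$. Then the Roe-type flux satisfies (A1) and (A2), with or without cleaning, and*

$$(r_\beta,Q_1r_\pm)=\frac{c_0\,a}{2(c_f+c_s)}\left(1\mp\frac{v_0}{2|a|}\right). \tag{5.1}$$

*In particular, $\kappa_+$ and $\kappa_-$ are non-zero and have the sign of $b$.*

The proof is a computation with a $2\times2$ matrix and is given in Appendix A. Assumption (A3) holds whenever the two directions are discretized by the same formula.

**Remark 2.** Suppose $v_0=0$, $b\neq0$ and $Q_l=g(A_l)$ with an even, positive function $g$. Appendix A shows that $\kappa_+\kappa_->0$ whenever $g(c_f)\ne g(c_s)$. This covers, for example, dissipation matrices that are non-constant quadratic polynomials of this type. For scalar dissipation $g$ is constant and $\kappa_\pm=0$, so Theorem 1 gives no lower bound.

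In the rest of this section we assume (A1)–(A3) and $\kappa_+\kappa_->0$. We fix $\delta\le\delta_0$ so small that $C\sqrt\delta\le\kappa_*$, where $\kappa_*=\frac12\min|\kappa_\pm|$. Then (4.5) gives

$$|X_h|\ge\kappa_*P_h-C'\epsilon_h. \tag{5.2}$$

### 5.2. Error floor at shocks

**Corollary 2 (Non-convergence at shocks).** *Let $u$ be a parallel weak solution on $[0,t_*]$ with $|u-u_0|\le\delta$, whose initial datum $u^0$ has $s=s_0$ and $B=bn$. Let*

$$P(t)=T_0\int_{\mathbb T^2}\big(S(u^0)-S(u(t))\big)\,dx$$

*be its entropy production. Let $u_h$, $h\to0$, be parallel numerical solutions that satisfy (4.1) on $[0,t_*]$, with $u_h(0)\to u^0$ in $L^1$. Then*

$$\liminf_{h\to0}\|u_h-u\|_{L^1((0,t_*)\times\mathbb T^2)}\ge c_2\int_0^{t_*}P(t)\,dt,$$

*where $c_2>0$ depends only on the scheme and on $u_0$. If $u$ satisfies the entropy inequality and produces entropy before time $t_*$, then no subsequence converges to $u$.*

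*Proof.* The initial values converge in $L^2$, because they are bounded. Hence $\|y(0)\|\to0$ and $\|s(0)-s_0\|\to0$. By (4.3) and the definition of $\tau$,

$$\int_0^{t_*}\|y\|^2\,dt\le hD/\sqrt2\lesssim h.$$

Thus, $\epsilon_h\to0$ in $L^1(0,t_*)$.

The weak solution has $\beta\equiv b$, and $S$ is Lipschitz continuous on the $\delta$-ball. For almost every $t$ we therefore have

$$|X_h(t)|+|P_h(t)-P(t)|\lesssim\|u_h(t)-u(t)\|_{L^1}+\|u_h(0)-u^0\|_{L^1}.$$

We insert this into (5.2) and integrate over $(0,t_*)$. ∎

As an example, consider two colliding streams, as in Tóth's test. Take $\rho=\rho_0$, $p=p_0$ and $B=bn$. Let the velocity be $(v_0+\varepsilon)n$ for $0<x_1+x_2<\frac12$ modulo one, and $(v_0-\varepsilon)n$ elsewhere. We initialize with cell averages, so the discrete divergence vanishes exactly.

On a time interval independent of small $\varepsilon$, the entropy solution consists of two shocks and two rarefaction waves. The shocks have strength of order $\varepsilon$, so $P(t)\simeq\varepsilon^3t$; see [12]. Corollary 2 leaves two possibilities on fine meshes. Either the $L^1$ error stays above a fixed multiple of $\varepsilon^3$, or the numerical solution leaves the $\delta$-ball. Since $\delta$ does not depend on $\varepsilon$, the second possibility means overshoots that are arbitrarily large compared with the data as $\varepsilon\to0$.

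### 5.3. A counterexample without an a priori bound

For conservative schemes, the Lax–Wendroff theorem requires only weak-$*$ convergence of the initial values. In this form it fails for (3.1).

**Corollary 3 (Failure of the Lax–Wendroff theorem).** *There is a sequence of numerical solutions $u_h$ with the following properties.*

1. *They exist for all times and satisfy $|u_h-u_0|\le\delta$.*
2. *Their initial values have $B=bn$ and $\psi=0$, and converge weakly-$*$.*
3. *For every $t_0>0$ they converge, uniformly on $t\ge t_0$, to a constant state with $B\ne bn$.*

*The limit is therefore not a weak solution for the limiting initial datum.*

*Proof.* We first solve (3.4) on $M\ge3$ cells, with initial values

$$\rho_i=\rho_0,\quad p_i=p_0,\quad \beta_i=b,\quad \psi_i=0,\quad v_i=v_0+\varepsilon\sin(2\pi i/M).$$

We take $\varepsilon^2$ below a small multiple of $\delta^2/M$. By Corollary 1, the solution is global, stays in the $\delta$-ball, and has $D(\infty)\lesssim\varepsilon^2$. Its time derivative is bounded, so $y\to0$ and $\psi\to0$ as $\tau\to\infty$.

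By Lemmas 1 and 3, the averages of $\rho$, $\rho v$, $E_g$ and $\rho(\beta-b)$ have time derivatives of size $O(\|y\|^2+\|\psi\|^2)$. Thus, they converge, and their total change is $O(\varepsilon^2)$. Initially they differ by $O(\varepsilon^2)$ from their values at $u_0$. These four functions and $\psi$ are local coordinates near $u_0$. Hence $U_i(\tau)$ tends to a constant $U_\infty$ with $|U_\infty-u_0|\lesssim\varepsilon^2$.

It follows that $\langle\Theta_0\rangle(\infty)\lesssim\varepsilon^4$, whereas $\langle\Theta_0\rangle(0)\simeq\varepsilon^2$. By (4.2) and (4.3), $P_h(\infty)\gtrsim\varepsilon^2$ for small $\varepsilon$. On the other hand, $\epsilon_h(\infty)\lesssim\varepsilon^2/M$. All these constants are independent of $M$. For large $M$, inequality (5.2) therefore gives $\rho_\infty(\beta_\infty-b)\ne0$.

We fix such $M$ and $\varepsilon$. The system (3.4) does not contain $h$, so periodic repetition of this solution solves the scheme on every mesh $h=1/(kM)$, $k\in\mathbb N$. Its value at time $t$ is $U_i(\sqrt2\,t/h)$, which tends to $U_\infty$ as $k\to\infty$. This proves the three properties. The last statement follows because a weak solution conserves $\int B\,dx$. ∎

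## 6. Parabolic divergence cleaning

The GLM system with damping $\alpha=\alpha_0/h$ relaxes formally to a diffusion of $\nabla\cdot B$ with coefficient $c_\psi^2h/\alpha_0$. This has the same order as the numerical viscosity. We now show that a coefficient independent of $h$ removes the defect. No symmetry or smallness of the flow is assumed in this section.

We take $c_\psi=0$, fix $\nu>0$, and add to the right-hand side of (3.1) the term

$$\nu\,\big(0,\;0,\;B\cdot\nabla_h\chi+\chi^2,\;\nabla_h\chi\big),\qquad \chi=\nabla_h\cdot B. \tag{6.1}$$

Its last component is the parabolic correction of Marder [16], see also [8]. The energy component is a difference of the interface fluxes $\frac\nu2(B_{l,L}\chi_R+\chi_LB_{l,R})$. It corresponds to the entropy conservative GLM flux of [9], with $c_\psi\psi$ replaced by $-\nu\chi$. Contraction of (6.1) with $w$ gives exactly $-\nu\chi^2/T$.

**Theorem 2 (Lax–Wendroff theorem with parabolic cleaning).** *Let the fluxes $F_l$ be continuous, consistent and entropy stable in the sense of (3.2). Let $u_h$ solve (3.1) with the term (6.1) on $[0,t_*]$, with values in a fixed compact set on which $\rho,p>0$. Suppose that $u_h\to u$ in $L^1((0,t_*)\times\mathbb T^2)$, and that $u_h(0)\to u^0$ weakly-$*$ with $\nabla\cdot B^0=0$. Then $u$ is a weak solution with initial datum $u^0$, and*

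$$S(u)_t+\nabla\cdot\big(vS(u)\big)\le0\quad\text{in }\mathcal D'\big((0,t_*)\times\mathbb T^2\big).$$

*Proof.* We contract the scheme with $w_j$. At each of the adjacent interfaces we write $w_j$ and $\theta_j$ as the average plus or minus half the jump. Then (3.2) gives

$$\frac{dS_j}{dt}+\frac1h\sum_l\big(G_{l,j+e_l/2}-G_{l,j-e_l/2}\big)\le-\nu\frac{\chi_j^2}{T_j}, \tag{6.2}$$

where

$$G_l=\{\!\{w\}\!\}\cdot F_l+\{\!\{\theta\}\!\}\{\!\{B_l\}\!\}-\{\!\{\Psi_l\}\!\}$$

is consistent with $v_lS$. Summing (6.2) over the cells and integrating in time bounds $\chi_h$ in $L^2$. Consequently, $\chi_h\rightharpoonup\chi:=\nabla\cdot B$ in $L^2$.

The functions $u_h$ and their shifts by one cell converge to $u$ in $L^2$. Hence, the numerical fluxes converge strongly. The products of $\chi_h$ with $\Phi(u_h)$, and with shifts of $B_h$, converge weakly. We test the scheme with a smooth function, sum by parts and pass to the limit. This gives

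$$u_t+\sum_l\partial_lf_l(u)+\Phi(u)\chi=\nu\big(0,0,\nabla\cdot(B\chi),\nabla\chi\big),\qquad u(0)=u^0. \tag{6.3}$$

The flux tensor of the induction equation is antisymmetric. Taking the divergence of that equation therefore yields

$$\chi_t+\nabla\cdot(v\chi)=\nu\Delta\chi,\qquad \chi(0)=0.$$

The function $\chi$ has zero mean and belongs to $L^2_tL^2_x$, and $\chi_t\in L^2_tH^{-2}_x$. Thus, $(-\Delta)^{-1}\chi$ is an admissible test function, and

$$\frac12\frac{d}{dt}\|\chi\|_{\dot H^{-1}}^2+\nu\|\chi\|_{L^2}^2\le\|v\|_{L^\infty}\|\chi\|_{L^2}\|\chi\|_{\dot H^{-1}}.$$

Young's and Gronwall's inequalities give $\chi=0$. Hence, (6.3) reduces to the conservative equations with the constraint (1.1). The entropy inequality follows by testing (6.2) with non-negative functions and passing to the limit. ∎

**Remark 3.** The hypotheses on the initial values in Theorem 2 include those of Corollary 3. The price of the remedy is a stiff term. An explicit treatment of (6.1) is subject to a parabolic time step restriction.

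## 7. Conclusions

In this work, we have shown that entropy stability together with the Godunov–Powell term does not lead to the correct MHD shocks. For flows along the grid diagonal, a Roe-type scheme changes the mass-weighted magnetic field in proportion to the entropy that it produces. The factor is explicit and independent of the mesh, and GLM cleaning with damping at the grid scale does not alter it. As a result, numerical solutions that stay near the base state have an error floor of the order of the entropy production, and the Lax–Wendroff theorem fails. Entropy stable parabolic cleaning with a fixed coefficient restores the theorem.

Three questions remain. We have not proved a mesh-independent maximum norm bound for fixed data, which would make Corollary 2 unconditional. For scalar dissipation the leading coefficient vanishes, and any defect must be of higher order. Finally, high-order methods and weakly damped cleaning require estimates beyond those used here.

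## References

[1] R. Abgrall, S. Karni, A comment on the computation of non-conservative products, J. Comput. Phys. 229 (2010) 2759–2763.

[2] T. J. Barth, Numerical methods for gasdynamic systems on unstructured meshes, in: An Introduction to Recent Developments in Theory and Numerics for Conservation Laws, Springer, 1999, 195–285.

[3] M. Bohm, A. R. Winters, D. Derigs, G. J. Gassner, S. Walch, J. Saur, An entropy stable nodal discontinuous Galerkin method for the resistive MHD equations: Continuous analysis and GLM divergence cleaning, arXiv:1711.05576 (2017).

[4] H. Cao, K. Wu, C. Yuan, Fully discrete multi-entropy stability of high-order schemes for compressible MHD: A weak-to-strong framework, arXiv:2609.26791 (2026).

[5] M. J. Castro, P. G. LeFloch, M. L. Muñoz-Ruiz, C. Parés, Why many theories of shock waves are necessary: Convergence error in formally path-consistent schemes, J. Comput. Phys. 227 (2008) 8107–8129.

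[6] P. Chandrashekar, C. Klingenberg, Entropy stable finite volume scheme for ideal compressible MHD on 2-D Cartesian meshes, SIAM J. Numer. Anal. 54 (2016) 1313–1340.

[7] X.-K. Chen, Y. Liu, C.-W. Shu, The error estimate of entropy-stable discontinuous Galerkin methods for hyperbolic conservation laws, arXiv:2608.06642 (2026).

[8] A. Dedner, F. Kemm, D. Kröner, C.-D. Munz, T. Schnitzer, M. Wesenberg, Hyperbolic divergence cleaning for the MHD equations, J. Comput. Phys. 175 (2002) 645–673.

[9] D. Derigs, A. R. Winters, G. J. Gassner, S. Walch, M. Bohm, Ideal GLM-MHD: About the entropy consistent nine-wave magnetic field divergence diminishing ideal magnetohydrodynamics equations, J. Comput. Phys. 364 (2018) 420–467.

[10] S. K. Godunov, Symmetric form of the equations of magnetohydrodynamics, Numerical Methods for Mechanics of Continuum Medium 1 (1972) 26–34.

[11] T. Y. Hou, P. G. LeFloch, Why nonconservative schemes converge to wrong solutions: Error analysis, Math. Comp. 62 (1994) 497–530.

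[12] P. D. Lax, Hyperbolic systems of conservation laws II, Comm. Pure Appl. Math. 10 (1957) 537–566.

[13] P. D. Lax, B. Wendroff, Systems of conservation laws, Comm. Pure Appl. Math. 13 (1960) 217–237.

[14] Y. Liu, W. Guo, Y. Jiang, M. Zhang, A globally divergence-free entropy stable nodal DG method for conservative ideal MHD equations, preprint (2025).

[15] Y. Liu, C.-W. Shu, M. Zhang, Entropy stable high order discontinuous Galerkin methods for ideal compressible MHD on structured meshes, J. Comput. Phys. 354 (2018) 163–178.

[16] B. Marder, A method for incorporating Gauss' law into electromagnetic PIC codes, J. Comput. Phys. 68 (1987) 48–55.

[17] A. Mignone, P. Tzeferacos, A second-order unsplit Godunov scheme for cell-centered MHD: The CTU-GLM scheme, J. Comput. Phys. 229 (2010) 2117–2138.

[18] K. G. Powell, P. L. Roe, T. J. Linde, T. I. Gombosi, D. L. De Zeeuw, A solution-adaptive upwind scheme for ideal magnetohydrodynamics, J. Comput. Phys. 154 (1999) 284–309.

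[19] H. Ranocha, Convergence of entropy-conservative summation-by-parts discretizations to smooth solutions of hyperbolic conservation laws, arXiv:2607.27049 (2026).

[20] Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985) 249–275.

[21] G. Tóth, The ∇·B = 0 constraint in shock-capturing magnetohydrodynamics codes, J. Comput. Phys. 161 (2000) 605–652.

## Appendix A. Dissipation matrix along a grid axis

In this section we prove Lemma 6 and the statement in Remark 2. We set $v_1=v_0/\sqrt2$ and use the orthonormal coordinates

$$\xi=\big(p'/\sqrt{\gamma p_0},\;B_2'\big),\qquad \zeta=\sqrt{\rho_0}\,(v_1',v_2').$$

By (2.2), the matrix $A_1$ splits into three blocks.

- On $s'$ it is multiplication by $v_1$.
- On $(B_1',\psi')$ it is $\begin{pmatrix}v_1&c_\psi\\c_\psi&0\end{pmatrix}$. Without cleaning it is multiplication of $B_1'$ by $v_1$.
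- On $(\xi,\zeta)$ it is $v_1I+Z$, where

$$Z=\begin{pmatrix}0&L\\L^T&0\end{pmatrix},\qquad L=\begin{pmatrix}c_0&0\\a&-a\end{pmatrix},\qquad W:=LL^T=\begin{pmatrix}c_0^2&c_0a\\c_0a&2a^2\end{pmatrix}.$$

The eigenvalues of $W$ are $c_f^2$ and $c_s^2$, so those of $Z$ are $\pm c_f$ and $\pm c_s$. Since $0<|v_1|<c_s$, the matrix $A_1$ is invertible, and the same holds for $A_2=JA_1J$. Hence, $|A_l|$ is positive definite and depends smoothly on the state near $u_0$. This proves (A1) and (A2).

The vectors $r_\pm$ lie in the third block, with

$$\xi=(1,0)/\sqrt2,\qquad \zeta=\pm(1,1)/2,\qquad L\zeta=\pm(c_0/2,0).$$

The component of $r_\beta$ in this block is $\xi=(0,1)/\sqrt2$, $\zeta=0$. For any function $G$, linear interpolation at the two eigenvalues of $W$ gives

$$G(W)_{21}=c_0a\,\frac{G(c_f^2)-G(c_s^2)}{c_f^2-c_s^2}. \tag{A.1}$$

Because $|v_1|<c_s$, we have $|v_1I+Z|=|Z|+v_1\operatorname{sign}Z$. The first block row of $|Z|$ is $(W^{1/2},0)$, and that of $\operatorname{sign}Z$ is $(0,W^{-1/2}L)$. Therefore,

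$$(r_\beta,Q_1r_\pm)=\tfrac12(W^{1/2})_{21}\pm\tfrac14v_0c_0\,(W^{-1/2})_{21}.$$

By (A.1) and $c_fc_s=c_0|a|$,

$$(W^{1/2})_{21}=\frac{c_0a}{c_f+c_s},\qquad (W^{-1/2})_{21}=-\frac{a}{|a|(c_f+c_s)}.$$

This proves (5.1).

Since $c_f^2\ge W_{11}=c_0^2$, we have $c_s\le|a|$. Thus, $|v_0|/(2|a|)<1/\sqrt2$, and the bracket in (5.1) is positive. As $Q_{\pm\pm}>0$, both $\kappa_\pm$ have the sign of $b$.

Finally, let $v_0=0$ and $Q_1=g(A_1)$ with $g$ even. The first block row of $g(Z)$ is $(g(W^{1/2}),0)$, so (A.1) gives

$$(r_\beta,Q_1r_\pm)=\frac{c_0a}{2}\,\frac{g(c_f)-g(c_s)}{c_f^2-c_s^2}.$$

This value is the same for both acoustic waves and is non-zero when $g(c_f)\ne g(c_s)$, as claimed in Remark 2. ∎
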